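\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Sp{{\rm Sp}}
\def\GL{{\rm GL}}
\def\diag{{\rm diag}}
\def\ga{\gamma}
\def\om{\omega}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propD}{Proposition D}
\numberwithin{equation}{section}

\title{\bf The positive fundamental group of $\Sp(2n)$:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we classify positive loops in $\Sp(2n)$ up to homotopy through
positive loops. The main theorem of Wang and Zhou \cite{WZ} states that the
degree is a complete invariant. This is false for every $n\ge2$: in the lowest
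degree $n$ there are infinitely many classes if $n=2$, and exactly two if
$n\ge3$. All the other cases of their theorem are true, and we give a short
proof of them which needs no analysis of eigenvalue collisions.
\end{abstract}

\section{Introduction}

\subsection{The main results}

Identify $\R^{2n}=\R^n\oplus\R^n$ with $\C^n$, and let $J$ be multiplication by
$i$. Every smooth path $\ga$ in $\Sp(2n)$ solves an equation
\begin{equation}
\ga'(t)=JP(t)\ga(t)
\end{equation}
with $P(t)$ symmetric, and $\ga$ is called \emph{positive} if each $P(t)$ is
positive definite. All our loops are based at the identity. We write
$\ga\sim_+\ga^*$ if two loops are homotopic through positive loops.

Lalonde and McDuff \cite{LM} introduced the semigroup $\pi_{1,pos}(\Sp(2n))$ of
$\sim_+$-classes, and asked whether the degree map
$$
\pi_{1,pos}(\Sp(2n))\longrightarrow\pi_1(\Sp(2n))=\Z
$$
is injective. They observed that it is for $n=1$. Slimowitz \cite{Sl} proved
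this case in detail and stated the same for $n=2$, and McDuff \cite{Mc}
expected it in all dimensions. Theorem A of Wang and Zhou \cite{WZ} states that,
for every $n$, the map is injective with image $\{n,n+1,\dots\}$.

\emph{That theorem cannot be proved at full strength, because injectivity fails
in degree $n$ whenever $n\ge2$.} We prove everything else that it asserts, and
we determine the exceptional fibre exactly. For $k\ge n$, put
$$
\rho_k(t)=\diag\big(e^{2\pi i(k-n+1)t},e^{2\pi it},\dots,e^{2\pi it}\big)\in U(n).
$$
This is a positive loop of degree $k$.

\begin{thmA}[Main result]
The degree map has image $\{n,n+1,\dots\}$. If $k>n$, or if $k=n=1$, then every
positive loop $\ga$ of degree $k$ in $\Sp(2n)$ satisfies $\ga\sim_+\rho_k$.
\end{thmA}

The exceptions are explicit. Write $\R^{2n}=\R^2\otimes\R^n$, so that
$J=J_2\otimes I_n$, where $J_2=R(\pi/2)$ and $R(\theta)$ is the rotation of
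$\R^2$ by $\theta$. For $\lambda\ge1$, $j\in\Z$ and $n\ge2$, let
$$
B=\diag(\lambda^{-1},\lambda),\quad
a_\lambda(t)=R(\pi t)BR(\pi t)B^{-1},\quad
X_j(t)=\diag(R(2\pi jt),I_{n-2}),
$$
and define
\begin{equation}\label{examples}
\ga_j(t)=a_{2j+1}(t)\otimes X_j(t),\qquad j=0,1,2,\dots.
\end{equation}
In particular $\ga_0=\rho_n$.

\begin{thmB}
Let $n\ge2$. The $\ga_j$ are positive loops of degree $n$. Every positive loop
of degree $n$ in $\Sp(2n)$ is positively homotopic to exactly one of
$$
\ga_0,\ga_1,\ga_2,\dots\quad\text{if }n=2,
\qquad\qquad \ga_0,\ga_1\quad\text{if }n\ge3.
$$
\end{thmB}

This contradicts \cite[Theorem A]{WZ} and \cite[Theorem 4.1]{Sl}.
Remark \ref{gap} locates the step at which those arguments fail. To check only
the counterexample $\ga_1\not\sim_+\ga_0$, it is enough to read formula
\eqref{count}, Lemma \ref{positive} and Proposition \ref{parity}.

The question matters for Hamiltonian loops with a fixed maximum, where one wants
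to deform the linearized flow into a circle action (see \cite{Mc} and
\cite[Section 1.1]{WZ}). Since a proper iterate has degree at least $2n$,
Theorem A has the following immediate consequence.

\begin{corC}
Let $\ga$ be a positive loop of degree $k$, and let $l\ge2$. The $l$-th iterate
of $\ga$ is positively homotopic to the circle action $\rho_{lk}$, which is
effective if $n\ge2$.
\end{corC}

So this linear step remains available wherever one may pass to an iterate. We
do not re-examine the nonlinear arguments here.

As in \cite{WZ}, a matrix is called \emph{truly hyperbolic} if it has no
eigenvalue of modulus one. Both theorems rest on the next statement.

\begin{propD}
Every positive loop in $\Sp(2n)$ is positively homotopic to one that passes
through a truly hyperbolic matrix.
\end{propD}

\subsection{Outline of the proof}

The approach of \cite{Sl,WZ} follows the eigenvalues along the whole loop and
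removes their collisions case by case. We control the spectrum at one time only.

{\bf Step 1.} Suppose that $\ga(\frac12)$ expands an isotropic subspace $W$. Then
one can multiply $\ga$ by an arbitrarily strong shear along $W$, and close the
loop up again by conjugating its two halves. As a result, positivity has to be
checked only on the symplectic complement $W^\om$.

{\bf Step 2.} If $\dim W<n$, a strong shear produces one more expanding
eigenvalue at another time, which is found by counting crossings. This gives
Proposition D.

{\bf Step 3.} Now $W$ is Lagrangian, and each half of $\ga$ can be straightened
to a diagonal unitary path. What is left over is a loop in $SO(n)$. It can be
untwisted when the degree exceeds $n$. In degree $n$ it is the loop $X_j$
of \eqref{examples}.

\medskip

The closest earlier idea is that positivity does not constrain eigenvalues off
the unit circle. It is due to Lalonde and McDuff \cite{LM}; see also
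\cite[Remark 3.5]{Sl}. Wang and Zhou \cite[Proposition D]{WZ} prove it at truly
hyperbolic matrices by means of a fast conjugation, and Step 1 is a global
version of that device. The eigenvalue asymptotics in Step 2 are the high-gain
argument of linear control theory. The examples use the known fact that positive
loops of degree one in $\Sp(2)$ can have arbitrarily large Lorentzian length
$\int\sqrt{\det P}\,dt$; see \cite{ABP} for this point of view. Apart from
textbook facts, our proofs use two outside results: the crossing formula for the
Maslov index \cite{RS}, and the Rellich--Kato theorem on analytic families of
normal matrices \cite{Ka}.

\medskip

The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{sec:2} fixes conventions and recalls the crossing formula.
\item Sections \ref{sec:3} and \ref{sec:4} carry out Steps 1 and 2.
\item Section \ref{sec:5} distinguishes the loops $\ga_j$ in $\Sp(4)$.
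\item Section \ref{sec:6} distinguishes $\ga_0$ from $\ga_1$ for all $n\ge2$,
carries out Step 3, and proves Theorems A and B.
\item The appendix proves a routine smoothing lemma.
\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Basic facts about positive paths}

Let $\om(x,y)=\langle Jx,y\rangle$. The degree is normalized so that, for a loop
in $U(n)$, it is the winding number of the complex determinant. To a path $\ga$
we attach the time-dependent quadratic form
$$
h_\ga(x)=\om(x,\ga'\ga^{-1}x)=\langle Px,x\rangle .
$$
For a pointwise product, the Leibniz rule gives
\begin{equation}\label{product}
h_{\alpha\beta}(x)=h_\alpha(x)+h_\beta(\alpha^{-1}x).
\end{equation}
Hence multiplication by constant symplectic matrices preserves positivity. As
$\Sp(2n)$ is connected, conjugation by a constant does not change the
$\sim_+$-class of a loop. Neither does a $C^1$-small perturbation, nor a smooth
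reparametrization of a smooth loop.

It is convenient to allow corners. From now on paths are continuous and
piecewise $C^1$, and conditions on $h_\ga$ refer to both one-sided derivatives.
In a homotopy $\ga_s$, there is a fixed finite subdivision of the $t$-interval,
on each closed piece of which $\ga_s(t)$ and $\partial_t\ga_s(t)$ are continuous
in $(s,t)$. The following lemma shows that this gives the same set
$\pi_{1,pos}$, whether or not smooth loops are required to close up smoothly.
Its proof is in the appendix.

\begin{lemma}[Smoothing Lemma]\label{smoothing}
Every positive loop is positively homotopic to an arbitrarily $C^0$-close one
that is smooth on $\R/\Z$. If two positively homotopic loops are smooth on
$[0,1]$ (resp.\ on $\R/\Z$), they are joined by a smooth family of positive loops
with the same property.
\end{lemma}

\subsection{Counting crossings}

Let $L$ be a Lagrangian subspace of $(\R^{2n}\times\R^{2n},(-\om)\oplus\om)$. For
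a positive path $\ga:[a,b]\to\Sp(2n)$, put
$$
d(t)=\dim\{x:\ (x,\ga(t)x)\in L\}.
$$
The crossing form of the graph of $\ga$ with $L$ is $x\mapsto h_\ga(\ga(t)x)$,
which is positive definite. By \cite[Section 2]{RS}, $d(t)$ therefore vanishes for
all but finitely many $t$, and the Maslov index of the graph relative to $L$ is
$\frac12d(a)+\sum_{a<t<b}d(t)+\frac12d(b)$. The standard properties of this index
take the following form.

\begin{lemma}[Crossing formula, \cite{RS}]\label{crossing}
{\rm(i)} For a positive loop of degree $k$ and any $L$, we have
$\sum_{0\le t<1}d(t)=2k$.

{\rm(ii)} The sum $\sum_t d(t)$ is constant along any homotopy of positive paths
that all satisfy $d(a)=d(b)=0$.
\end{lemma}

When $L$ is the diagonal, (i) reads
\begin{equation}\label{count}
2k=2n+\sum_{0<t<1}\dim\ker(\ga(t)-I).
\end{equation}
So $k\ge n$, and \emph{if $k=n$ then $I-\ga(t)$ is invertible for $0<t<1$.}

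\section{The Shearing Lemma}\label{sec:3}

\begin{definition}
Let $W\subset\R^{2n}$ be isotropic. A path $\ga$ is {\bf $W$-positive} if $h_\ga$
is positive definite on $W^\om$ at all times. A matrix $g\in\Sp(2n)$
{\bf expands} $W$ if $gW=W$ and all eigenvalues of $g|_W$ have modulus greater
than $1$.
\end{definition}

Let $\mathfrak n$ be the span of the infinitesimally symplectic maps
$x\mapsto\om(x,w)w$, $w\in W$. The product of any two elements of $\mathfrak n$
is zero, so $\xi\mapsto I+\xi=e^\xi$ is a homomorphism $\mathfrak n\to\Sp(2n)$.
Fix a basis $w_1,\dots,w_r$ of $W$, and put
$$
\nu x=\sum_l\om(x,w_l)w_l,\qquad q(x)=\om(x,\nu x)=\sum_l\om(x,w_l)^2 .
$$
Then $\nu$ has image $W$ and kernel $W^\om$, and $q\ge0$ vanishes exactly on
$W^\om$.

Let $\ga$ be a loop whose midpoint $g=\ga(\frac12)$ expands $W$. Conjugation by
$g$ acts on $\mathfrak n\cong{\rm Sym}^2W$, and its eigenvalues are products of
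two eigenvalues of $g|_W$. None of these is $1$. So there is a unique
$\eta\in\mathfrak n$ with $g\eta g^{-1}-\eta=\nu$, and it depends continuously on
$g$. It satisfies
\begin{equation}\label{absorb}
(I+\tau\eta)(I+\tau\nu)\,g\,(I-\tau\eta)=g\qquad\text{for all }\tau\in\R.
\end{equation}
For $K\ge0$, define
\begin{equation}\label{shear}
\ga^K(t)=\begin{cases}
(I+\frac K2\eta)\,(I+Kt\nu)\,\ga(t)\,(I-\frac K2\eta),& 0\le t\le\frac12,\\[3pt]
(I-\frac K2\eta)\,(I+K(t-1)\nu)\,\ga(t)\,(I+\frac K2\eta),& \frac12\le t\le1.
\end{cases}
\end{equation}
By \eqref{absorb} with $\tau=\pm K/2$, both lines equal $g$ at $t=\frac12$. Thus
$\ga^K$ is a loop based at $I$, and $\ga^0=\ga$.

\begin{lemma}[Shearing Lemma]\label{shearing}
{\rm(i)} If $\ga$ is positive, then $\ga^K$ is positive and $\ga^K\sim_+\ga$ for
all $K\ge0$.

{\rm(ii)} If two positive loops are homotopic through $W$-positive loops whose
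midpoints expand $W$, then they are positively homotopic.
\end{lemma}

\begin{proof}
The form $q$ is invariant under $I+\tau\nu$. So by \eqref{product}, $h_{\ga^K}$
is at each time obtained from $Kq+h_\ga$ by a linear change of variable. This
proves (i).

For (ii), let $\ga_s$ be the homotopy. On the compact set of $(s,t,x)$ with
$|x|=1$ and $h_{\ga_s}(x)\le0$ we have $x\notin W^\om$, and hence $q(x)>0$.
Therefore $Kq+h_{\ga_s}$ is positive definite for all $s,t$ once $K$ is large.
Then $\ga_s^K$ is a positive homotopy, and (i) applies at its two ends.
\end{proof}

\section{Positive homotopy into the truly hyperbolic set}\label{sec:4}

For $g\in\Sp(2n)$, let $u(g)$ be the number of eigenvalues of modulus greater
than $1$, counted with multiplicity. The corresponding real invariant subspace,
the \emph{unstable space} of $g$, is isotropic. The function $u$ is lower
semicontinuous and at most $n$. It equals $n$ exactly on the truly hyperbolic
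matrices.

\begin{proof}[Proof of Proposition D]
Let $r$ be the largest value that $u$ takes on the loops of the given class, and
suppose that $r<n$. By Lemma \ref{smoothing}, the class contains a smooth loop
$\ga$ with $u(\ga(t))=r$ on an open interval. The eigenvalue $-1$ occurs at only
finitely many times, since these are the crossings with the graph of $-I$. After
reparametrizing, we may therefore assume that $g=\ga(\frac12)$ has $u(g)=r$ and
that $I+g$ is invertible. Let $W$ be the unstable space of $g$, possibly zero.

{\bf Step 1: Find a crossing.} Apply Lemma \ref{crossing}(i) to the Lagrangian
subspace
$$
L=\{(x,y)\in W^\om\times W^\om:\ x+y\in W\}.
$$
The maps $2I$ and $I+g$ are invertible and preserve $W$, so
$d(0)=d(\frac12)=r$. The total count is $2\deg\ga\ge2n>2r$. Hence there are a
time $t_1\in(0,1)\setminus\{\frac12\}$ and a nonzero $x_0\in W^\om$ with
$$
w:=x_0+\ga(t_1)x_0\in W.
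$$

{\bf Step 2: Perturb it.} As $r<n$, we can choose $x\in W^\om\setminus W$ close
to $x_0$. Choose $\mu>1$ close to $1$. Then $y=w-\mu x$ lies in
$W^\om\setminus W$ and is close to $\ga(t_1)x_0$. Since $\Sp(2n)$ acts
transitively on nonzero vectors, some $Y\in\Sp(2n)$ close to $\ga(t_1)$ satisfies
$Yx=y$.

We can also arrange that $YW\cap W^\om=0$. Indeed, $W$ and $YW$ lie in $y^\om$
and do not contain $y$. So they project to isotropic subspaces $W_1,W_2$ of
dimension $r$ in $y^\om/\R y$. The symplectic group of this quotient is connected
and acts transitively on such subspaces. On this group, the determinant of the
$\om$-pairing between $W_1$ and $\phi W_2$ is thus a real-analytic function of
$\phi$ that does not vanish identically. Pick $\phi$ near the identity where it
is nonzero. Lift $\phi$ to a symplectic matrix near $I$ that fixes $y$, and
multiply $Y$ on the left by this lift.

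After a $C^1$-small change of $\ga$ supported near $t_1$, we may assume that
$\ga(t_1)=Y$.

{\bf Step 3: Shear.} Put $Z=Y^{-1}W^\om$, so that $\R^{2n}=W\oplus Z$ and
$x\in Z$. The map $\nu Y$ has image $W$ and kernel $Z$. In this splitting,
$$
(I+\tau\nu)Y=\begin{pmatrix}Y_{11}+\tau E&Y_{12}\\ Y_{21}&Y_{22}\end{pmatrix}
$$
with $E$ invertible, and $Yx=w-\mu x$ gives $Y_{22}x=-\mu x$. As
$|\tau|\to\infty$,
$$
\tau^{-r}\det\big((I+\tau\nu)Y-zI\big)\longrightarrow\det E\cdot\det(Y_{22}-zI)
$$
as polynomials in $z$. The limit has degree $2n-r$ and vanishes at $-\mu$. So $r$
eigenvalues of $(I+\tau\nu)Y$ tend to infinity, and another one tends to $-\mu$.
By \eqref{shear}, we get $u(\ga^K(t_1))\ge r+1$ for large $K$. Since
$\ga^K\sim_+\ga$, this contradicts the choice of $r$.
\end{proof}

\section{Positive loops in $\Sp(4)$}\label{sec:5}

\subsection{The loops $\ga_j$}

Put $\kappa=\lambda+\lambda^{-1}$. From $BJ_2B^{-1}=J_2B^{-2}$ we find that
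$a_\lambda'=J_2P_\lambda a_\lambda$, where
$$
P_\lambda(t)=\pi R(\pi t)\,\diag(1+\lambda^2,1+\lambda^{-2})\,R(-\pi t),
$$
and that
\begin{equation}\label{trace}
{\rm tr}\,a_\lambda(t)=2-\kappa^2\sin^2\pi t,\qquad
a_\lambda(\tfrac12)=-\diag(\lambda^2,\lambda^{-2}).
\end{equation}
In particular, the $a_\lambda$ form a family of positive loops in $\Sp(2)$, with
$a_1(t)=R(2\pi t)$.

\begin{lemma}\label{positive}
For all $n\ge2$ and $j\ge0$, $\ga_j$ is a positive loop of degree $n$ in $\Sp(2n)$.
\end{lemma}

\begin{proof}
Let $\lambda=2j+1$. The loop $\ga_j$ in $\Sp(2n)$ is the direct sum of the loop
$\ga_j$ in $\Sp(4)$ and $n-2$ copies of $a_\lambda$, so we may take $n=2$. Then
$P=P_\lambda\otimes I_2-2\pi j\,J_2\otimes J_2$. The orthogonal matrix
$R(\pi t)\otimes I_2$ conjugates it to
$$
\pi\begin{pmatrix}(1+\lambda^2)I_2&2jJ_2\\-2jJ_2&(1+\lambda^{-2})I_2\end{pmatrix},
$$
which is positive definite because $(1+\lambda^2)(1+\lambda^{-2})=\kappa^2>4j^2$.
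The loop $a_\lambda\otimes I_2$ has degree $2$. The loop $I_2\otimes X_j$ lies in
$SO(2)\subset SU(2)$, so it has degree $0$.
\end{proof}

\subsection{An integer invariant in degree two}

Let $\ga$ be a positive loop of degree $2$ in $\Sp(4)$. Let $T$ be the open set
of times at which $\ga(t)$ is truly hyperbolic, and let $T_+$ be the set of
$t\in(0,1)$ at which $\ga(t)$ has a positive real eigenvalue.

\begin{lemma}\label{interval}
The set $T$ is empty or an interval, and $T_+$ is a compact subset of $T$. For
$t\in T$, the matrix $\ga(t)$ preserves the orientation of its unstable plane.
\end{lemma}

\begin{proof}
The first assertion follows by Bott's comparison of indices \cite{Bo}. Let $a<b$
lie in $T$. For each $\theta$, the path $\ga(t)\otimes R(\theta)$, $a\le t\le b$,
is positive in $\Sp(8)$, since it is $\ga\oplus\ga$ times a constant. It has the
eigenvalue $1$ exactly when $\ga(t)$ has the eigenvalue $e^{i\theta}$. This never
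happens at $a$ or $b$, and by \eqref{count} it does not happen at all for
$\theta=0$. Lemma \ref{crossing}(ii) now shows that $[a,b]\subset T$.

Let $\mu_1^{\pm1},\mu_2^{\pm1}$ be the eigenvalues of $\ga(t)$, with
$|\mu_l|\ge1$. The number
$$
\det(I-\ga(t))=(2-\mu_1-\mu_1^{-1})(2-\mu_2-\mu_2^{-1})
=\frac{\big((1-\mu_1)(1-\mu_2)\big)^2}{\mu_1\mu_2}
$$
is positive on $(0,1)$, because it does not vanish there and is asymptotic to
$t^4\det P(0)$ as $t\to0$. By the first expression, if one $\mu_l$ is real and
greater than $1$, then so is the other. Hence $T_+\subset T$. By the second,
$\mu_1\mu_2>0$ for $t\in T$.

Finally, the form $\om(x,\ga(t)x)=\om(x,(\ga(t)-I)x)$ is definite for $t\in(0,1)$
near $0$ or $1$, by positivity. At such times there is no real eigenvalue. As
$T_+$ is closed in $(0,1)$, it is compact.
\end{proof}

Orient the unstable planes continuously over $T$. Each $\ga(t)$, $t\in T$, acts on
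the circle of rays in its unstable plane. Its rotation number in $\R/\Z$ depends
continuously on the matrix, and is zero exactly when some ray is fixed
\cite[Section 11.1]{KH}. Lift it to a continuous function $\vartheta:T\to\R$, so
that $T_+=\vartheta^{-1}(\Z)$. Put $N(\ga)=0$ if $T_+$ is empty. Otherwise choose
$[a,b]\subset T$ with $T_+\subset(a,b)$, and put
$$
N(\ga)=\big|\lfloor\vartheta(b)\rfloor-\lfloor\vartheta(a)\rfloor\big| .
$$
This does not depend on the interval, the lift or the orientation.

\begin{proposition}\label{winding}
The integer $N$ is invariant under positive homotopy, and $N(\ga_j)=j$.
\end{proposition}

\begin{proof}
The last paragraph of the preceding proof is uniform along a positive homotopy.
So the set of $(s,t)$ with $t\in T_+(\ga_s)$ is compact. If $T_+$ is empty for one
value of $s$, it is empty for nearby values. If it is not, the same $[a,b]$ serves
for nearby values, and $\vartheta(a),\vartheta(b)$ vary continuously in
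$\R\setminus\Z$. Hence $N(\ga_s)$ is locally constant.

Clearly $N(\ga_0)=0$. Let $j\ge1$ and $\lambda=2j+1$. By \eqref{trace}, the loop
$\ga_j$ has $T=\{t:\kappa\sin\pi t>2\}$. On the unstable plane it acts as a
negative multiple of $R(2\pi jt)$, so we may take $\vartheta(t)=\frac12+jt$. This
increasing function is an integer at the $j$ times $(2l-1)/2j$, $1\le l\le j$. All
of them lie in $T$, since $\kappa\sin(\pi/2j)\ge\kappa/j>2$. Thus $N(\ga_j)=j$.
\end{proof}

\begin{remark}\label{gap}\rm
A conjugacy class determines the rotation number only up to sign. Suppose that a
complex quadruple of eigenvalues lands on the positive real axis and leaves it
again. In the space of conjugacy classes this looks like a return trip, whether
or not $\vartheta$ has passed from one side of an integer to the other. Such
passages are removed in the proof of \cite[Lemma 4.2]{Sl}, and, by way of
\cite[Theorem 4.3]{WZ}, in Subcase i) of the proof of \cite[Theorem 5.10]{WZ}.
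But a homotopy of truly hyperbolic paths whose endpoints stay in their conjugacy
classes preserves $|\vartheta(b)-\vartheta(a)|$. So it cannot remove the passage
when an integer has been crossed.

The construction of $N$ also applies to the short positive paths of \cite{LM} that
end at a matrix with spectrum on the unit circle. The paths
$\ga_j|_{[0,1-\epsilon]}$ therefore contradict \cite[Theorem 1.2(iii)]{LM} for $n=2$
as well.
\end{remark}

\section{Positive loops in $\Sp(2n)$}\label{sec:6}

\subsection{A mod $2$ invariant in degree $n$}

\begin{proposition}\label{parity}
For every $n\ge2$, the loops $\ga_0$ and $\ga_1$ are not positively homotopic.
\end{proposition}

\begin{proof}
Let $\ga$ be any positive loop of degree $n$. By \eqref{count}, the matrix
$$
F_\ga(t)=(I-\ga(t))(I-e^{2\pi tJ})^{-1},\qquad 0<t<1,
$$
is invertible. It extends continuously to $t=0$ and $t=1$, with the symmetric
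positive definite values $\frac1{2\pi}JP(t)J^{-1}$. Join these two values by a
segment. We get a closed curve in $\GL^+(2n,\R)$, which varies continuously along a
positive homotopy. Its class $\chi(\ga)\in\pi_1(\GL^+(2n,\R))=\Z/2$ is therefore an
invariant of $\sim_+$. Since $F_{\ga_0}\equiv I$, we have $\chi(\ga_0)=0$.

For $\ga_1$, the curve is block diagonal. The $n-2$ blocks coming from $a_3$ are
contracted by deforming $a_3$ to $a_1$, so we may take $n=2$. Identify
$\R^2\otimes\R^2$ with $\C^2$ using the complex structure $I_2\otimes J_2$ instead
of $J$. Then $\ga_1(t)=e^{2\pi it}a_3(t)$ and $e^{2\pi tJ}=R(2\pi t)$ are complex
$2\times2$ matrices. By \eqref{trace}, with $\kappa=10/3$,
$$
{\det}_{\C}F_{\ga_1}(t)
=e^{2\pi it}\,\frac{2\cos2\pi t-{\rm tr}\,a_3(t)}{4\sin^2\pi t}
=e^{2\pi it}\,\frac{\kappa^2-4}{4}.
$$
The closing segment consists of positive definite Hermitian matrices. So the
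determinant winds once, and the curve is homotopic in $\GL(2,\C)$ to
$\diag(e^{2\pi it},1)$. This is a full turn of one real plane, which generates
$\pi_1(\GL^+(2n,\R))$. Hence $\chi(\ga_1)=1$.
\end{proof}

\subsection{Straighten one half of a loop}

From now on $n\ge1$ and $\Lambda=\R^n\subset\C^n$. Let $G\subset\Sp(2n)$ be the
stabilizer of $\Lambda$. It deformation retracts onto $G\cap U(n)=O(n)$. If $X$ is
a path in $G$, then $h_X$ vanishes on $\Lambda=\Lambda^\om$. So \eqref{product}
gives
\begin{equation}\label{gauge}
X\alpha\text{ is $\Lambda$-positive}\iff\alpha\text{ is $\Lambda$-positive}.
\end{equation}

\begin{definition}
An {\bf arc} is a $\Lambda$-positive $C^1$ path $\alpha:[0,1]\to\Sp(2n)$ with
$\alpha(0)=I$ and $\alpha(1)\in G$.
\end{definition}

For a unit vector $v\in\R^n$, let $c_v(t)=\exp(i\pi t\,vv^T)\in U(n)$. We have
$h_{c_v}\ge0$, and $c_v(1)$ is the reflection $S_v=I-2vv^T$. Hence every product
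$e^{i\pi t}c_{v_1}(t)\cdots c_{v_l}(t)$ is an arc. For $m\ge n$, put
$$
\delta_m(t)=e^{i\pi t}c_{e_1}(t)^{m-n}.
$$

\begin{lemma}[Straightening Lemma]\label{straight}
Every arc is homotopic through arcs to some $\delta_m$. (The endpoint is allowed to
move in $G$.)
\end{lemma}

\begin{proof}
By \eqref{gauge}, a left factor $X(t)\in G$ with $X(0)=I$ can be discarded, using
the homotopy $X(st)$. Since $U(n)$ fibres over the Lagrangian Grassmannian, an arc
$\alpha$ admits a unitary path $U$ with $U(0)=I$ and
$U^{-1}\Lambda=\alpha^{-1}\Lambda$. Discarding $\alpha U^{-1}$, we may assume that
$\alpha=U$. After a $C^1$-small perturbation with fixed endpoints, $U$ is
real-analytic.

The matrices $M=U^TU$ are symmetric and unitary, and $M(0)=M(1)=I$. The
Rellich--Kato theorem \cite[Chapter II, Theorem 1.10]{Ka} says that, along an
analytic path of normal matrices, the eigenvalues and eigenprojections continue
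analytically through the finitely many times at which multiplicities jump. Our
projections are both symmetric and Hermitian, hence real. Choosing smooth real
orthonormal frames of their ranges, we get
$$
M=O^TD^2O,\qquad O(t)\in SO(n),\qquad D=e^{i\Theta},\qquad
\Theta=\diag(\theta_1,\dots,\theta_n),
$$
with $\theta_l(0)=0$ and $\theta_l(1)=m_l\pi$ for some integers $m_l$. The unitary
path $A=U(O^TDO)^{-1}$ satisfies $A^TA=I$, so it is real. It starts at $I$, and we
discard it. The arc is now $O^TDO$.

Let $\Omega=O'O^{-1}$. By \eqref{gauge}, $DO$ is $\Lambda$-positive, which means
that the matrix
$$
{\rm Im}\big((DO)'(DO)^{-1}\big)=\Theta'+{\rm Im}(D\Omega D^{-1})
$$
is positive definite. The second term has zero diagonal, so $\Theta'>0$ and all
$m_l\ge1$. By convexity, $\Theta'+s\,{\rm Im}(D\Omega D^{-1})>0$ for $0\le s\le1$.
Let $O_s$ solve $O_s'=s\Omega O_s$ with $O_s(0)=O(0)$. Since $D(1)$ is real, the
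paths $O_s^TDO_s$ are arcs. They join our arc to $O(0)^TDO(0)$.

Now move $O(0)$ to $I$ in $SO(n)$, and interpolate linearly between $\theta_l(t)$
and $m_l\pi t$. We arrive at $e^{i\pi t}\prod_lc_{e_l}(t)^{m_l-1}$. Moving each
$e_l$ to $e_1$ along the unit sphere gives $\delta_m$ with $m=\sum_l m_l$.
\end{proof}

\subsection{Glue the two halves}

Call a loop {\bf admissible} if it is $\Lambda$-positive and its midpoint lies in
$G$. Write $\approx$ for homotopy through admissible loops.

\begin{lemma}\label{upgrade}
Let $\ga\approx\ga^*$ be positive admissible loops whose midpoints have no
eigenvalue of modulus less than $1$ on $\Lambda$. Then $\ga\sim_+\ga^*$.
\end{lemma}

\begin{proof}
Consider the loop $\Delta_b(t)=\diag(e^{b\sin\pi t}I_n,e^{-b\sin\pi t}I_n)$ in $G$.
Left multiplication by $\Delta_b$ preserves admissibility, and multiplies the
restriction of the midpoint to $\Lambda$ by $e^b$. For small $\epsilon>0$ we have
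$\ga\sim_+\Delta_\epsilon\ga$ and $\ga^*\sim_+\Delta_\epsilon\ga^*$. Join
$\Delta_\epsilon\ga$ to $\Delta_\epsilon\ga^*$ in three stages: increase $b$ from
$\epsilon$ to a large value, follow the given homotopy multiplied by $\Delta_b$,
and decrease $b$ to $\epsilon$. All the midpoints expand $\Lambda$, so
Lemma \ref{shearing}(ii) applies.
\end{proof}

For paths $\alpha,\beta$ starting at $I$, let $\alpha*\beta$ be the path equal to
$\alpha(2t)$ for $t\le\frac12$ and to $\beta(2t-1)\alpha(1)$ for $t\ge\frac12$. We
regard $X_j$ as a loop in $SO(n)\subset G$. For $n\ge2$ the class of $X_1$
generates $\pi_1(G)$, and it has order two if $n\ge3$. For $n=1$ this group is
trivial.

\begin{lemma}[Gluing Lemma]\label{glue}
Let $\ga$ be a smooth admissible loop of degree $k$.

{\rm(i)} If $k>n$ or $n=1$, then $\ga\approx\delta_m*\delta_{m'}$ for some
$m,m'\ge n$ with $m+m'=2k$.

{\rm(ii)} If $k=n\ge2$, then $\ga\approx X_j\rho_n$ for some $j\in\Z$.
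\end{lemma}

\begin{proof}
Write $\ga=\alpha*\beta$ with arcs $\alpha,\beta$. Let $\alpha_s,\beta_s$ be
homotopies of arcs that end at $\delta_m,\delta_{m'}$. The path
$$
p(s)=\big(\beta_s(1)\alpha_s(1)\big)^{-1}\in G
$$
runs from $I$ to $S_{e_1}^{m+m'}$. Since $\det(p(s)|_\Lambda)$ cannot change sign,
$m+m'$ is even and $p$ is a loop.

Choose a homotopy $Q_s$ of paths in $G$ from $I$ to $p(s)$, with $Q_0\equiv I$. For
example, on the successive intervals $[s_l,s_{l+1}]$ of a fine subdivision, put
$Q_s(t)=\exp\big(t\log(p(s)p(s_l)^{-1})\big)Q_{s_l}(t)$. The loop $Q_1$ is
homotopic to $p$ in $G$. By \eqref{gauge}, the paths $\alpha_s*(Q_s\beta_s)$ are
admissible loops. The last of them is $\delta_m*\delta_{m'}$ multiplied on the left
by the loop $I*Q_1$. Using \eqref{gauge} again, we obtain
\begin{equation}\label{normal}
\ga\approx X\cdot(\delta_m*\delta_{m'})
\quad\text{for every loop $X$ homotopic to $p$ in $G$.}
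\end{equation}
Loops in $G$ have degree zero, and $\det_{\C}\delta_m(t)=e^{i\pi mt}$. Hence
$m+m'=2k$. If $n=1$, we may take $X\equiv I$. If $k=n\ge2$, then $m=m'=n$ and
$\delta_n*\delta_n=\rho_n$, which proves (ii).

Let $k>n\ge2$. At least one of $\delta_m,\delta_{m'}$ contains a factor $c_{e_1}$.
Prolong the homotopy of arcs by replacing one such factor with $c_v$, where
$v=e_1\cos\varphi+e_2\sin\varphi$ and $\varphi$ runs from $0$ to $l\pi$ for some
$l\in\Z$. As $c_{-e_1}=c_{e_1}$, we come back to the same two arcs. Meanwhile $p$
equals $S_{e_1}S_v$ or $S_vS_{e_1}$, a rotation of the $(e_1,e_2)$-plane by
$\pm2\varphi$. So the class of $p$ changes by $\pm l$ times the generator. For a
suitable $l$ it becomes trivial, and we may take $X\equiv I$ in \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Formula \eqref{count} and the loops $\rho_k$ show that the image of the degree map
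is $\{n,n+1,\dots\}$.

Let $\ga$ be a positive loop of degree $k$. By Proposition D and
Lemma \ref{smoothing}, after a reparametrization we may assume that $\ga$ is smooth
and that $\ga(\frac12)$ is truly hyperbolic. Its unstable space is Lagrangian. After
a conjugation, $\ga(\frac12)$ therefore expands $\Lambda$, and $\ga$ is admissible.

If $k>n$ or $n=1$, Lemmas \ref{glue}(i) and \ref{upgrade} give
$\ga\sim_+\delta_m*\delta_{m'}$. The latter is a diagonal unitary loop. Its
arguments have positive derivatives and the same total increments as those of
$\rho_k$. Linear interpolation of the arguments gives $\ga\sim_+\rho_k$. This proves
Theorem A.

If $k=n\ge2$, Lemma \ref{glue}(ii) gives $\ga\approx X_j\rho_n$. Conjugating $\ga$
by $S_{e_1}$ keeps its $\sim_+$-class and replaces $j$ by $-j$, so we may assume that
$j\ge0$. If $n\ge3$, we may also reduce $j$ modulo $2$. By \eqref{trace} and
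\eqref{gauge}, the loops $a_\lambda\otimes X_j=X_j\cdot(a_\lambda\otimes I_n)$ are
admissible. For $1\le\lambda\le2j+1$ they join $X_j\rho_n$ to $\ga_j$. The
eigenvalues of $\ga_j(\frac12)$ on $\Lambda$ have modulus $(2j+1)^2\ge1$. Hence
$\ga\sim_+\ga_j$ by Lemmas \ref{positive} and \ref{upgrade}. The loops listed in
Theorem B lie in distinct classes by Propositions \ref{winding} and \ref{parity}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{smoothing}]
Let $\ga_s$ be a positive homotopy, possibly constant in $s$, and extend it
periodically in $t$. Let $f_\epsilon\ge0$ be a mollifier supported in
$[-\epsilon,\epsilon]$. For $0\le\sigma\le1$, put
$$
\zeta(t)=(1-\sigma)\ga_s(t)+\sigma\int f_\epsilon(\tau)\,\ga_s(t-\tau)\,d\tau .
$$
As $\epsilon\to0$, we have $\zeta(t)=\ga_s(t)+o(1)$ and
$\zeta'(t)=J\bar P\ga_s(t)+o(1)$, uniformly in $s,\sigma,t$. Here $\bar P$ is an
average of values of $P_s$, so it lies in a fixed compact set of positive definite
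matrices.

Let $\Pi$ be a smooth retraction onto $\Sp(2n)$ of a neighbourhood in the space of
matrices. Its differential is the identity on vectors tangent to $\Sp(2n)$. So for
small $\epsilon$, the loops
$$
t\longmapsto\Pi(\zeta(t))\,\Pi(\zeta(0))^{-1}
$$
are positive and $C^0$-close to $\ga_s$ for all $s$ and $\sigma$. They equal $\ga_s$
when $\sigma=0$, they are smooth on $\R/\Z$ when $\sigma=1$, and they are always at
least as regular as $\ga_s$. This proves the first assertion.

For the second, follow the sides $s=0$, $\sigma=1$ and $s=1$ of the parameter
square. This gives a continuous family of positive loops with the required
regularity. Since positivity is an open condition, the family can be made smooth in
the parameter without changing its ends.
\end{proof}

\end{document}
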